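\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\K}{\mathbb K}\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Landau--Ginzburg models for quadratic zero loci]{Landau--Ginzburg models\\ for quadratic zero loci in Grassmannians}
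\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of Laurent polynomial Landau--Ginzburg models for a large class of Fano manifolds cut out by non-split vector bundles. The ambient space is any product of Grassmannians. The bundle is any sum of nef twists of the trivial bundle, the tautological bundles, their exterior and symmetric squares, and their corank one exterior powers, subject only to the adjunction inequality that makes the zero locus Fano. This includes the Fano varieties of linear spaces on intersections of any number of quadrics and the multisymplectic Grassmannians. We show that each such family has a $\Q$-Gorenstein degeneration to a normal toric Fano variety, and deduce that its members contain monotone Lagrangian tori and have Laurent polynomial mirrors. The main construction replaces nef partitions by \emph{frames}: generic trivializations of the bundle whose determinant is a product of distinct consecutive minors.
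\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a complex Fano manifold of dimension $d$. A \emph{Laurent polynomial Landau--Ginzburg (LG) model} for $X$ is a Laurent polynomial $W$ in $d$ variables such that
\begin{equation}\label{eq:mirror}
\text{(constant term of $W^j$)}=j!\,\langle\tau_{j-2}(\mathrm{pt})\rangle_{X,j}\qquad\text{for all }j\ge2,
\end{equation}
where the right-hand side is the genus zero one-point descendant Gromov--Witten invariant in anticanonical degree $j$. The program of \cite{CCGGK} aims to classify Fano manifolds through such models, and their existence is the subject of \cite[Conjecture 1.8]{Ton}.

For homogeneous spaces, LG models were constructed by Rietsch \cite{Rie}. In the cominuscule case, Spacek and Wang \cite{SW} wrote them uniformly in Pl\"ucker coordinates, with one term for each component of an anticanonical divisor of frozen minors, extending the formula of \cite{MR} for Grassmannians. A decomposition of this kind is what allows one to pass to subvarieties. For a complete intersection, one distributes the components of the divisor among the equations, forming a \emph{nef partition}. This method of Givental \cite{Giv} was carried over to Grassmannians in \cite{BCKS}, and Przyjalkowski and Shramov \cite{PS} showed that it yields Laurent polynomials for all Fano complete intersections there.

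However, many Fano manifolds are zero loci of homogeneous bundles which do not split, and then there is no nef partition. Models for such varieties have been found case by case, notably in dimension three \cite{Prz,CCGK}. The closest work to ours is that of Kalashnikov \cite{Kal}, who degenerates the ambient space and the bundle together. She observes that the resulting formal version of Givental's method often gives the wrong polynomial. After adjusting coefficients she obtains conjectural models for 99 fourfolds, checked to twenty terms. We know of no earlier existence theorem for general sums of non-split bundles on Grassmannians of arbitrary rank. We prove one for the following class.

\begin{df}\label{df:quadratic}
Let $Y$ be a product of Grassmannians. A bundle on $Y$ is \emph{basic} if it is $\cO_Y$ or the pullback from a factor of one of
\[
\cT,\qquad \textstyle\bigwedge^{\rk\cT-1}\cT,\qquad \bigwedge^2\cT,\qquad S^2\cT,
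\]
where $\cT$ is the dual tautological subbundle $\cU^*$ or the tautological quotient bundle $\cQ$. A bundle $E$ is \emph{quadratic} if it is a direct sum of basic bundles, each twisted by a nef line bundle. A \emph{member} of $(Y,E)$ is a connected component of the zero locus of a section of $E$ transverse to the zero section.
\end{df}

We describe the construction on a single Grassmannian $\Gr(k,n)$. Its big cell is a space of $k\times(n-k)$ matrices $x$, and such a matrix has $n-1$ diagonals. Each diagonal is the leading term of a consecutive minor. If $-K_Y-c_1(E)$ is ample, then $E$ has degree at most $n-1$, so we can allot to each summand as many diagonals as its degree. For each summand we construct sections $\varphi_1,\dots,\varphi_c$ which form a generic basis, with determinant the product of the allotted minors. We also construct one further section $\psi=\sum_jy_j\varphi_j$. Setting the rational functions $y_j$ equal to constants defines an open part of a zero locus, and the logarithmic volume form of the Grassmannian induces one on it. The crucial point is to choose $\psi$ so that the leading terms of the $y_j$ make every entry on the allotted diagonals invertible. We call such data a \emph{frame}.

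We illustrate this in two examples. For $S^2\cU^*$ with $k=2$, take four consecutive columns $\bx_1,\dots,\bx_4$ of $x$. The sections $\bx_1\bx_3$, $\bx_2\bx_3$, $\bx_2\bx_4$ have determinant $\pm[1,2][2,3][3,4]$. For $\psi=u^2$, with $u$ a suitably weighted constant vector, the coordinates have leading terms
\[
y_{13}\sim\frac{u_2^2\,x_{12}}{x_{11}x_{22}x_{23}},\qquad
y_{23}\sim\frac{u_2^2}{x_{22}x_{23}},\qquad
y_{24}\sim\frac{u_1^2\,x_{23}}{x_{12}x_{13}x_{24}}.
\]
Unlike for a nef partition, the exponents have mixed signs. Nevertheless all six entries on the three diagonals occur with negative exponent in $y_{13}y_{23}^2y_{24}^2$.

Next, K\"uchle's fourfold of type (c5) \cite{Kuc} is cut out of $\Gr(3,7)$ by $\bigwedge^2\cU^*\oplus\bigwedge^3\cQ\oplus\cO(1)$. The summands have degrees $2$, $3$ and $1$, and we allot to them the diagonals marked $\mathsf a$, $\mathsf b$ and $\mathsf c$:
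\[
\begin{pmatrix}\mathsf b&\mathsf b&\mathsf b&\mathsf c\\ \mathsf a&\mathsf b&\mathsf b&\mathsf b\\ \mathsf a&\mathsf a&\mathsf b&\mathsf b\end{pmatrix}.
\]
Different summands share rows and columns of $x$, which is why the construction reaches Fano manifolds of index one.

We can now state the result.

\begin{thm}\label{thm:main}
Let $Y$ be a product of Grassmannians and $E$ a quadratic bundle on $Y$ such that $-K_Y-c_1(E)$ is ample. Let $X$ be a member of $(Y,E)$ of dimension $d\ge1$. Then:
\begin{enumerate}[label=(\roman*)]
\item There is a flat projective family $\cX\to C$ over a smooth pointed curve $(C,0)$, with $\cX$ normal and $\Q$-Gorenstein, whose fiber over $0$ is a normal toric Fano variety and whose other fibers are members of $(Y,E)$, deformation equivalent to $X$.
\item For any K\"ahler form in the class $c_1(X)$, the manifold $X$ contains a monotone Lagrangian torus.
\item There is a Laurent polynomial LG model $W\in\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$ for $X$.
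\end{enumerate}
\end{thm}

\begin{cor}
Suppose $a(k+1)+b(k-1)+e_1+\dots+e_s<n$. Consider the $k$-dimensional subspaces of $\C^n$ which are isotropic for $a$ general quadratic forms and $b$ general skew forms, and lie on general hypersurfaces of Pl\"ucker degrees $e_1,\dots,e_s$. Every positive-dimensional component of this variety has a Laurent polynomial LG model.
\end{cor}

\begin{rem}
Theorem \ref{thm:main} is an existence theorem. The polynomial $W$ is a disc potential. In contrast to \cite{SW}, we give no closed formula for it and make no claim about its Jacobi ring. Part (i) concerns the deformation family, and does not say that each fixed member degenerates isotrivially. Cubic bundles are not covered in general; examples are $S^3\cU^*$, and $\bigwedge^3\cQ$ on $\Gr(3,8)$, which defines K\"uchle's type (c7) together with $\cO(1)$.
\end{rem}

\begin{rem}
The passage from frames to Theorem \ref{thm:main} uses several known ideas. The role of an anticanonical section whose leading term is the product of all variables comes from Knutson \cite{Knu}. Degenerating along a valuation with finitely generated semigroup is due to Anderson \cite{And}; see \cite{Ste} for the anticanonical case. For finite generation we use the Cartier operator and Thurston's lemma on integral norms \cite{Thu}. Monotone tori were obtained from toric degenerations in \cite{NNU,GM,CKKP}. We prove these steps in the form we need.
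\end{rem}

The article is organized as follows. Section \ref{sec:prelims} fixes notation and recalls the results we cite. Section \ref{sec:frames} constructs the frames. Section \ref{sec:degeneration} provides the degeneration statement to which they are applied, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Conventions and notation}
We write $[k]=\{1,\dots,k\}$. Given variables with real weights, the \emph{leading form} of a polynomial is its part of least weight, and $v$ denotes that weight. Both extend multiplicatively to rational functions. We write $f\sim g$ if the leading forms of $f$ and $g$ are nonzero multiples of the same Laurent monomial, their \emph{leading monomial}. Any finite set of such relations survives a small perturbation of the weights. If the weights are linearly independent over $\Q$, we call $v$ a \emph{monomial valuation}, and identify its value group $\Gamma\subset\R$ with the lattice of exponents.

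Quadratic bundles are defined over $\Q$ and globally generated. Hence the universal zero locus in $Y\times H^0(Y,E)$ is a vector bundle over $Y$, and so is irreducible. Over the open set of transverse sections it is smooth and proper. Its Stein factorization is a smooth projective family over an irreducible base $V$, whose fibers are the members of $(Y,E)$. In particular all members are deformation equivalent.

\subsection{Related results}
The disc potential $W_L$ of a monotone Lagrangian torus $L$ is the signed count of holomorphic discs of Maslov index $2$ through a point of $L$, recorded by boundary class. It is a Laurent polynomial in $\dim L$ variables with integer coefficients.

\begin{thm}[{\cite[Theorem 1.1]{Ton}}]\label{thm:tonkonog}
If $L$ is a monotone Lagrangian torus in a closed monotone symplectic manifold $X$, then $W_L$ satisfies \eqref{eq:mirror}.
\end{thm}

We also use the Cartier operator $\mathsf C$ on rational top forms of a smooth variety over $\FF_\ell$; see \cite[Section 1.3]{BK}. It is additive, preserves regular forms, and satisfies $\mathsf C(f^\ell\alpha)=f\,\mathsf C(\alpha)$. Therefore it sends forms with poles bounded by a divisor $\ell D$ to forms with poles bounded by $D$. If the function field is $\FF_\ell(z_1,\dots,z_N)$ and $d\log z=\bigwedge_i dz_i/z_i$, then
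\begin{equation}\label{eq:cartier}
\mathsf C(z^\gamma\,d\log z)=\begin{cases}z^{\gamma/\ell}\,d\log z,&\text{if }\gamma\in\ell\Z^N,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Strips and diagonals}\label{sec:strips}
Consider a factor $\Gr(k,n)$ of $Y$. Its big cell $\{p_\infty\ne0\}$, where $p_\infty$ is a Pl\"ucker coordinate, consists of the row spaces of the matrices $(x\mid 1_k)$. We call the entries $x_{r,a}$, for $r\in[k]$ and $a\in[n-k]$, the \emph{coordinates}. On the big cell, $\cU^*$, $\cQ$ and $\cO(1)$ have standard trivializations. The global sections of $\cU^*$ are spanned by the constant vectors and the columns of $x$. Those of $\cQ$ are spanned by the constant vectors and the rows of $x$.

Our sections will depend polynomially on auxiliary independent variables, called \emph{parameters}. First, extend $x$ to the left and right by sufficiently many columns of parameters $x_{r,a}$. We call the result the \emph{strip} of $\cU^*$; all its columns $\bx_a$ are sections of $\cU^*$. Extending $x$ upwards and downwards instead, and transposing, gives the strip of $\cQ$. In both cases we assign the weights
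\begin{equation}\label{eq:weights}
v(x_{r,a})=-4^{-r-a}.
\end{equation}
We may also insert a column of new parameters at a non-integer position $a$, weighted by the same formula. By the rearrangement inequality, the leading monomial of every minor is its diagonal term.

A \emph{diagonal} is the set of coordinates $x_{r,a}$ with a given value of $a-r$. The factor $\Gr(k,n)$ has $n-1$ diagonals. For a diagonal $\delta$, let $p_\delta$ be the minor on $k$ consecutive columns of the strip of $\cU^*$ whose diagonal term contains $\delta$. It is a section of $\cO(1)$. Up to parameters, its leading monomial is the product of the coordinates in $\delta$.

\section{Calculating frames for quadratic bundles}\label{sec:frames}

A \emph{test function} is a homomorphism $w$ from the group of Laurent monomials to $\R$ which is zero on parameters and nonnegative on coordinates. If $f$ has a leading monomial, we write $w(f)$ for the value on that monomial.

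\begin{df}\label{df:frame}
Let $B$ be a quadratic bundle of rank $c$, and $I$ a set of diagonals of the factors of $Y$. A \emph{frame for $B$ on $I$} consists of sections $\varphi_1,\dots,\varphi_c,\psi$ of $B$, depending on weighted parameters, with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item Up to parameters, the leading monomial of $\det(\varphi_1,\dots,\varphi_c)$ is the product of the coordinates on the diagonals in $I$.
\item Write $\psi=\sum_jy_j\varphi_j$. Each $y_j$ has a leading monomial, involving only parameters and coordinates on the diagonals in $I$.
\item A test function $w$ with $w(y_j)\ge0$ for all $j$ vanishes on the diagonals in $I$.
\end{enumerate}
\end{df}

We first treat the basic bundles. The weights \eqref{eq:weights} are symmetric in $r$ and $a$, so it suffices to consider $\cT=\cU^*$, of rank $k$. Shifting the column indices multiplies all weights by a positive constant. We may therefore work with columns $\bx_1,\dots,\bx_{2k}$, wherever they lie in the strip. Brackets denote maximal minors. We put
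\[
p_i=[i,i+1,\dots,i+k-1]\qquad\text{for }i\in[k+1],
\]
and call the diagonal of $p_i$ the $i$th diagonal. It makes no difference below that some of its entries may be parameters.

\begin{lem}\label{lem:linear}
The bundle $\cT$ has a frame on the first diagonal, and $\bigwedge^{k-1}\cT$ has a frame on the diagonals $2,\dots,k$.
\end{lem}
\begin{proof}
For $j\in[k]$, take $\varphi_j=\bx_j$ in the first case, and $\varphi_j=\bx_{i+1}\wedge\dots\wedge\bx_{i+k-1}$ with $i=k+1-j$ in the second. Let $N_{r,j}$ be the $r$th component of $\varphi_j$; in the second case this is the minor omitting row $r$. Then $d_r(j)=v(N_{r+1,j})-v(N_{r,j})$ equals
\[
(4^{-r}-4^{-r-1})\,4^{-j}\qquad\text{respectively}\qquad-(4^{-r}-4^{-r-1})\,4^{-i-r}.
\]
In both cases it is strictly decreasing in $j$. Let $\psi$ be a constant vector of new parameters $\psi_r$, weighted so that
\[
d_r(r+1)<v(\psi_{r+1})-v(\psi_r)<d_r(r).
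\]
For each $j$, the function $r\mapsto v(N_{r,j}/\psi_r)$ then has a strict minimum at $r=j$. So the matrix $\bigl(N_{r,j}\psi_j/(\psi_rN_{j,j})\bigr)$ is the identity plus entries of positive value. It follows that
\[
\det N\sim\prod_jN_{j,j}\qquad\text{and}\qquad y_j\sim\psi_j/N_{j,j}.
\]
In the first case $\prod_jN_{j,j}\sim p_1$. In the second, the leading monomial of $N_{j,j}$ consists of the entries of diagonal $i+1$ in columns $\le k$ and the entries of diagonal $i$ in columns $>k$. Hence $\prod_jN_{j,j}\sim p_2\cdots p_k$. Properties (F1)--(F3) follow.
\end{proof}

For the two squares, the natural matrices of sections have cancellations in their determinants, so we pass to an adapted basis of $\cT$. For $i\in[k]$ and $i\le c\le i+k$, let $q_{i,c}=[i,\dots,\widehat c,\dots,i+k]$. Thus $q_{i,i}=p_{i+1}$ and $q_{i,i+k}=p_i$. Splitting the linear relation among $\bx_i,\dots,\bx_{i+k}$ after column $k$ defines a vector
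\begin{equation}\label{eq:nu}
\nu_i=\sum_{c=i}^k(-1)^cq_{i,c}\,\bx_c=-\sum_{c=k+1}^{k+i}(-1)^cq_{i,c}\,\bx_c.
\end{equation}
The first expression is triangular, so
\begin{equation}\label{eq:detnu}
\det(\nu_1,\dots,\nu_k)=\pm\Pi,\qquad\text{where }\Pi=p_1p_2\cdots p_{k+1}.
\end{equation}

Insert a column $u$ of new parameters at a position $\kappa$ with $k+\frac12\le\kappa<k+1$. Write $u=\sum_i\lambda_i\nu_i$, and set $A_{i,c}=\lambda_iq_{i,c}$. For a test function $w$, let $t_i$ be the sum of $w$ over the entries of diagonal $i$ in columns $\le k$, and let $b_i$ be the sum over those in columns $>k$. These numbers are nonnegative, and $t_{k+1}=b_1=0$.

\begin{lem}\label{lem:A}
We have
\begin{equation}\label{eq:A}
A_{i,c}\sim u_{k-i+1}\frac{\prod_{a=c+1}^kx_{a-i,a}}{\prod_{a=c}^kx_{a-i+1,a}}\ \ (c\le k),\qquad
A_{i,c}\sim u_{k-i+1}\frac{\prod_{a=k+1}^{c-1}x_{a-i+1,a}}{\prod_{a=k+1}^cx_{a-i,a}}\ \ (c>k).
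\end{equation}
In particular, every test function satisfies
\begin{equation}\label{eq:wA}
w(A_{i,i})=t_{i+1}-t_i,\qquad w(A_{i,k})\le0,\qquad w(A_{i,k+i})=b_i-b_{i+1}.
\end{equation}
Moreover $v(A_{i,c})=4^i\alpha_c$ for $c\le k$ and $v(A_{i,c})=-4^i\beta_c$ for $c>k$, where the numbers $\alpha_c$, $\beta_c$ do not depend on $i$ and satisfy
\begin{equation}\label{eq:alphabeta}
\alpha_c\ge\tfrac12\,4^{-2k-1}\qquad\text{and}\qquad 0<\beta_c<\tfrac12\,4^{-2k-1}.
\end{equation}
\end{lem}
\begin{proof}
Consider the linear form $[\,\cdot\,,i+1,\dots,i+k-1]$. It kills $\nu_j$ for $j>i$ by the first expression in \eqref{eq:nu}, and for $j<i$ by the second. Its value on $\nu_i$ is $\pm p_ip_{i+1}$. Hence
\[
\lambda_i=\pm\frac{[i+1,\dots,k,u,k+1,\dots,i+k-1]}{p_ip_{i+1}}
\sim\frac{u_{k-i+1}}{\prod_{a=i}^kx_{a-i+1,a}\prod_{a=k+1}^{i+k}x_{a-i,a}}.
\]
Multiplying by $q_{i,c}\sim\prod_{a=i}^{c-1}x_{a-i+1,a}\prod_{a=c+1}^{i+k}x_{a-i,a}$ gives \eqref{eq:A}, and \eqref{eq:wA} follows.

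Let $a^+$ and $a^-$ be the positions of the columns following and preceding column $a$, counting $u$. Pairing the factors of \eqref{eq:A} which lie in the same row gives the stated values, with
\[
\alpha_c=\sum_{a=c}^k4^{-a-1}\bigl(4^{-a}-4^{-a^+}\bigr),\qquad
\beta_c=\sum_{a=k+1}^c4^{-a}\bigl(4^{-a^-}-4^{-a}\bigr).
\]
All summands are positive. The last summand of $\alpha_c$ is $4^{-k-1}(4^{-k}-4^{-\kappa})$, while telescoping gives $\beta_c<4^{-k-1}4^{-\kappa}$. Since $4^{-\kappa}\le\frac124^{-k}$, we obtain \eqref{eq:alphabeta}.
\end{proof}

\begin{lem}\label{lem:sym}
The sections $\varphi_{a,b}=\bx_a\bx_b$ for $1\le b-k\le a\le k$, together with $\psi=u^2$, form a frame for $S^2\cT$ on the diagonals $1,\dots,k+1$.
\end{lem}
\begin{proof}
For $j\le i$, expand $\nu_i\nu_j$ using the first expression in \eqref{eq:nu} for $\nu_i$ and the second for $\nu_j$. The result is a combination of the $\bx_a\bx_b$ with $1\le b-k\le j\le i\le a\le k$, all of which are among our sections. The transition matrix is triangular, with diagonal entries $\pm p_{i+1}p_j$. Each of $p_1,\dots,p_{k+1}$ occurs $k$ times in the product of these entries. By \eqref{eq:detnu}, the basis $(\nu_i\nu_j)$ has determinant $\pm\Pi^{k+1}$. So $\det(\varphi_{a,b})=\pm\Pi$, which is (F1).

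The same expansion of $u^2=(\sum_i\lambda_i\nu_i)^2$ gives
\[
y_{a,b}=\pm\sum_{b-k\le j\le i\le a}(2-\delta_{ij})\,A_{i,a}A_{j,b}.
\]
The term $(i,j)$ has value $4^i\alpha_a-4^j\beta_b$. For fixed $j$ this is least at $i=j$. Since $\alpha_a>\beta_b$, the unique least term has $i=j=b-k$. Thus
\[
y_{a,k+j}\sim A_{j,a}A_{j,k+j},
\]
and (F2) follows from \eqref{eq:A}.

Now suppose that $w(y_{a,b})\ge0$ for all $a,b$. Taking $a=k$ and using \eqref{eq:wA} gives $b_{j+1}\le b_j$ for $j\in[k]$. As $b_1=0$, all $b_j$ vanish. Taking $a=j$ then gives $t_j\le t_{j+1}$. As $t_{k+1}=0$, all $t_j$ vanish. This is (F3).
\end{proof}

\begin{lem}\label{lem:wedge}
Insert columns $u$ and $u'$ at the positions $k+\frac12$ and $k+\frac34$. The sections $\varphi_{a,b}=\bx_a\wedge\bx_b$ for $1\le b-k<a\le k$, together with $\psi=u\wedge u'$, form a frame for $\bigwedge^2\cT$ on the diagonals $2,\dots,k$.
\end{lem}
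\begin{proof}
Expand $\nu_i\wedge\nu_j$ for $j<i$ as before. The transition matrix is again triangular. In the product $\prod_{j<i}p_{i+1}p_j$, the minors $p_1$ and $p_{k+1}$ occur $k-1$ times and the others $k-2$ times. The basis $(\nu_i\wedge\nu_j)$ has determinant $\pm\Pi^{k-1}$. So $\det(\varphi_{a,b})=\pm p_2\cdots p_k$, which is (F1).

Let primes denote the quantities attached to $u'$. For $j<i$, the coefficient of $\nu_i\wedge\nu_j$ in $\psi$ is $\lambda_i\lambda_j'-\lambda_j\lambda_i'$. Its leading term is that of $\lambda_i\lambda'_j$, because $u_{k-i+1}u'_{k-j+1}$ is the diagonal term of a $2\times2$ minor. Hence $y_{a,b}$ is a sum over $b-k\le j<i\le a$ of terms with the leading monomials of $A_{i,a}A'_{j,b}$. These have values $4^i\alpha_a-4^j\beta'_b$. By \eqref{eq:alphabeta}, the unique least term has $j=b-k$ and $i=j+1$. Thus
\[
y_{a,k+j}\sim A_{j+1,a}A'_{j,k+j}\qquad\text{for }1\le j<a\le k.
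\]
By \eqref{eq:A} only the diagonals $2,\dots,k$ are involved, which is (F2).

If all $w(y_{a,b})\ge0$, then $a=k$ gives $b_k\le\dots\le b_1=0$. After this, $a=j+1$ gives $t_2\le\dots\le t_{k+1}=0$. This is (F3).
\end{proof}

Write $Y=\prod_f\Gr(k_f,n_f)$, and let $H_f$ be the Pl\"ucker class of the factor $f$.

\begin{prop}\label{prop:frame}
Let $E$ be quadratic with $c_1(E)=\sum_fe_fH_f$ and $e_f\le n_f-1$ for all $f$. Then $E$ has a frame on a set $I$ containing exactly $e_f$ diagonals of the factor $f$.
\end{prop}
\begin{proof}
The bundles $\cT$, $\bigwedge^{k-1}\cT$, $\bigwedge^2\cT$ and $S^2\cT$ have degrees $1$, $k-1$, $k-1$ and $k+1$. By the preceding lemmas, each has a frame on any interval of that many diagonals. The trivial bundle has the frame $\varphi_1=\psi=1$ on the empty set.

To twist a frame by $\sum_fm_fH_f$ with $m_f\ge0$, multiply $\psi$ by $\prod_fp_{\infty,f}^{m_f}$. Multiply each $\varphi_j$ by a product $P_j$ of minors $p_\delta$, with $m_f$ of them from the factor $f$, using a new diagonal each time. This replaces $y_j$ by $y_j/P_j$, and (F1) and (F2) hold for the enlarged set of diagonals. If all $w(y_j/P_j)\ge0$, then $w(y_j)\ge w(P_j)\ge0$. So $w$ vanishes on the old diagonals, whence $w(y_j)=0$ by (F2), and therefore $w(P_j)=0$. This proves (F3).

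Each summand of $E$ thus needs, in each factor, as many diagonals as its degree. Since the factor $f$ has $n_f-1\ge e_f$ diagonals, we can choose these sets to be disjoint. Taking all the $\varphi_j$ together, and the sum of the sections $\psi$, gives a frame for $E$.
\end{proof}

\section{Toric degenerations from monomial valuations}\label{sec:degeneration}

In this section, $\K=\Q(z_1,\dots,z_N)$ carries a monomial valuation $v$ with value group $\Gamma$. Let $F\subset\K$ be a subfield, with value group $\Gamma_F$. Let $X$ be a smooth, geometrically connected Fano variety of dimension $d\ge1$ over $F$ with function field $\K$. The line bundle $\bigwedge^N\Omega^1_{X/\Q}$ is isomorphic to $\omega_{X/F}$, so a top form of $\K/\Q$ has a divisor on $X$, which is canonical.

\begin{prop}\label{prop:criterion}
Suppose that $\Omega=h\,d\log z$ satisfies the following conditions.
\begin{enumerate}[label=(\alph*)]
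\item $\dv\Omega=-D$ with $D$ effective.
\item $v(h)\in\Gamma_F$.
\item Every element of $\Gamma$ is the value of a regular function on $X\setminus D$.
\end{enumerate}
Then for some $e>0$, the variety $X\otimes_F\K$ has an embedding by $|-eK_X|$ whose flat limit over the valuation ring of $\K$ is a normal toric variety, embedded by all lattice points of a polytope.
\end{prop}

Rescaling $\Omega$ by an element of $F$, we assume $v(h)=0$. Put $R_m=H^0(X,\cO(mD))\subset\K$ and $S_m=v(R_m\setminus0)$. Thus $R_0=F$, and $S_m$ is a union of cosets of $\Gamma_F$.

We use series expansions. For a ring $A$, let $A((\Gamma))$ be the ring of series $\sum c_\gamma z^\gamma$ over $A$ having finitely many terms below any given value. Then $\K\subset\Q((\Gamma))$. Choose $g_1,\dots,g_s\in F$ with leading coefficient $1$ whose values form a basis of $\Gamma_F$. When their expansions are defined over $A$, let $\widehat F_A\subset A((\Gamma))$ be the closure of $A[g_1^{\pm1},\dots,g_s^{\pm1}]$.

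There is an $\epsilon>0$ such that every monomial in the $g_i$ has the form $z^\gamma(1+\text{terms of value}\ge\epsilon)$. By successive approximation, every series therefore has a unique convergent expansion
\begin{equation}\label{eq:expansion}
\sum_\gamma c_\gamma z^\gamma\qquad\text{with }c_\gamma\in\widehat F_A,
\end{equation}
where $\gamma$ runs through fixed representatives of $\Gamma/\Gamma_F$, including $0$. The field $\widehat F=\widehat F_\Q$ contains $F$. Indeed, if $f\in F$ had $c_\gamma\neq0$ for some $\gamma\ne0$, then subtracting a long truncation of $c_0$ would give an element of $F$ with value outside $\Gamma_F$.

\begin{lem}\label{lem:count}
The set $S_m$ consists of exactly $\dim_FR_m$ cosets of $\Gamma_F$.
\end{lem}
\begin{proof}
Since $X$ is geometrically integral and $D$ is ample, $\bigoplus_mR_m\otimes_F\widehat F$ is a finitely generated domain of dimension $d+1$ over $\widehat F$. Map it to $\Q((\Gamma))[T]$, with $T$ recording the degree. We have $\rk\Gamma_F\le\operatorname{trdeg}F=N-d$, so $\Gamma/\Gamma_F$ has rank at least $d$. Hence the image has transcendence degree at least $d+1$ over $\widehat F$, and the map is injective.

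So $\widehat FR_m\subset\Q((\Gamma))$ has dimension $\dim_FR_m$ over $\widehat F$. It has the same values as $R_m$, because $F$ is dense in $\widehat F$. Elements with values in distinct cosets are linearly independent. Conversely, Gaussian elimination on the coefficients in \eqref{eq:expansion} produces a basis with values in distinct cosets.
\end{proof}

By (c), the function $\varrho(\gamma)=\min\{m\ge0\mid\gamma\in S_m\}$ is finite on $\Gamma$. It is subadditive and $\Gamma_F$-invariant, and it vanishes exactly on $\Gamma_F$.

\begin{lem}\label{lem:homogeneous}
We have $\varrho(j\gamma)=j\varrho(\gamma)$ for all $j\ge1$.
\end{lem}
\begin{proof}
Suppose $\varrho(j\gamma)<j\varrho(\gamma)$, and write $\varrho(\gamma)=m+1$. Choose $f\in R_{m+1}$ of value $\gamma$ and $g\in R_{j(m+1)-1}$ of value $j\gamma$. By Lemma \ref{lem:count}, choose also a basis $(f_i)$ of $R_m$ with values in distinct cosets.

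Spread $(X,D,\Omega)$ out to a smooth projective family over an affine scheme $B$, smooth over $\Z$, with function field $F$. After shrinking $B$, we may assume that (a) holds on the total space, that $f$ and $g$ extend, and that the $f_i$ restrict to a basis of the sections of $mD$ on each fiber. For almost all primes $\ell$, the reduction of the total space is a smooth variety with function field $\FF_\ell(z)$. Let $F_\ell$ be the function field of $B\otimes\FF_\ell$, and let $R_{m,\ell}\subset\FF_\ell(z)$ be the space of sections of $mD$ on the fiber over $F_\ell$.

Let $A$ be obtained from $\Z$ by inverting finitely many primes, so that $f$, $g$, $h$, the $f_i$, the $g_i$ and a set of generators of $\cO(B)$ lie in $A((\Gamma))$ and have unit leading coefficients. Uniqueness in \eqref{eq:expansion} gives $\cO(B)\subset\widehat F_A$. Hence $v(F_\ell^\times)\subset\Gamma_F$ for almost all $\ell$. The reductions of the $f_i$ span $R_{m,\ell}$ and keep their values, so
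\begin{equation}\label{eq:reduction}
v(R_{m,\ell}\setminus0)\subset S_m.
\end{equation}

Take such a prime $\ell\ge j$, and write $\ell=jq+r$ with $q\ge1$ and $r\ge0$. The reduction $G$ of $g^qf^r$ has value $\ell\gamma$ and poles bounded by $(\ell(m+1)-1)D$. So $G\Omega$ has poles bounded by $\ell(m+1)D$, and $\mathsf C(G\Omega)$ has poles bounded by $(m+1)D$. Hence $\mathsf C(G\Omega)/\Omega\in R_{m,\ell}$.

Formula \eqref{eq:cartier} applies term by term to the expansion of a rational function $a/b$, as one sees by writing it as $ab^{\ell-1}/b^\ell$. Since $Gh$ has leading exponent $\ell\gamma$, the function $\mathsf C(G\Omega)/\Omega$ has value $\gamma$. By \eqref{eq:reduction} we get $\gamma\in S_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
By Lemma \ref{lem:homogeneous}, $M=\Gamma/\Gamma_F$ is torsion-free, and $\varrho$ extends to a convex, positively homogeneous, Lipschitz function on $M_\R$ which is integral on $M$.

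Following Thurston \cite{Thu}, we show that $\varrho$ is a maximum of finitely many integral linear forms. Let $\xi$ be a point of differentiability, and choose $a_j\in M$ within bounded distance of $j\xi$. Subgradients near $\xi$ converge to $d\varrho_\xi$. So for $b\in M$, the integers $\varrho(a_j+b)-\varrho(a_j)$ converge to $d\varrho_\xi(b)$. Thus the differentials are integral and bounded, hence finite in number, and $\varrho$ is their maximum.

The rational cone $\{\varrho=0\}$ contains no nonzero lattice point. Therefore $\Delta=\{\varrho\le1\}$ is a rational polytope, and $S_m/\Gamma_F=m\Delta\cap M$. Choose $e$ such that $e\Delta$ is a normal lattice polytope, and let $X_0$ be its projective toric variety. By Lemma \ref{lem:count}, it has the Hilbert function of $(X,eD)$.

Fix a splitting $\Gamma=\Gamma_F\oplus M$. For $a\in e\Delta\cap M$, choose $f_a\in R_e$ with leading term $z^a$. For each $b\in je\Delta\cap M$, fix a monomial $\mu_b$ of degree $j$ in the $f_a$ with value $b$. By Lemma \ref{lem:count} the $\mu_b$ form a basis of $R_{je}$, so the $f_a$ embed $X$. If two monomials $\mu,\mu'$ of degree $j$ have the same value $a$, then
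\[
\mu-\mu'=\sum_bc_b\,\mu_b\qquad\text{with }c_b\in F\text{ and }v(c_b)+b>a.
\]
Extend scalars to $\K$ and use the coordinates $f_a\otimes z^{-a}$. The coefficients on the right become $c_bz^{b-a}$, which have positive value. So the flat limit satisfies all binomial equations of $X_0$. Having the same Hilbert polynomial, it equals $X_0$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Let $(Y,E)$ be as in Theorem \ref{thm:main}. Ampleness of $-K_Y-c_1(E)$ means $e_f\le n_f-1$ for all $f$. So Proposition \ref{prop:frame} provides a frame $\varphi_1,\dots,\varphi_c,\psi$ for $E$ on a set $I$. Write $x$ for the coordinates and $t$ for the parameters.

\subsection{The generic member}
Let $(s_i)$ be a basis of $H^0(Y,E)$ over $\Q$. Let $\mathbb A$ be the affine space with coordinates $t$ and new coordinates $\varepsilon_i$ and $\eta_1,\dots,\eta_c$. Define $\cZ\subset Y\times\mathbb A$ by
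\begin{equation}\label{eq:universal}
\psi+\sum_i\varepsilon_is_i-\sum_j\eta_j\varphi_j=0.
\end{equation}
Since $E$ is globally generated, solving for $\varepsilon$ shows that $\cZ$ is smooth and irreducible. On the other hand, where $\det\varphi\ne0$ on the big cell we can solve for $\eta$. So the function field of $\cZ$ is $\K=\Q(x,t,\varepsilon)$.

The map $\mathbb A\to H^0(Y,E)$ given by \eqref{eq:universal} is surjective, and members exist. Hence the generic fiber $Z$ of $\cZ\to\mathbb A$ is nonempty, smooth and of dimension $d$, and it is Fano by adjunction. It is geometrically connected over $F=H^0(Z,\cO_Z)$, which is a subfield of $\K$ containing $t$, $\varepsilon$ and $\eta$.

Perturb the weights of $x$ and $t$, and give the $\varepsilon_i$ very large weights, so that $v$ becomes a monomial valuation on $\K$. The frame keeps its leading monomials. Since $\eta_j-y_j$ is linear in $\varepsilon$, we have $v(y_j)=v(\eta_j)\in\Gamma_F$.

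\begin{lem}\label{lem:form}
The variety $Z$ and the form
\[
\Omega=\frac{dx\wedge dt\wedge d\varepsilon}{\det(\varphi_1,\dots,\varphi_c)\prod_{\delta\notin I}p_\delta}
\]
satisfy the hypotheses of Proposition \ref{prop:criterion}.
\end{lem}
\begin{proof}
(a) Using the trivializations on the big cell, regard
\[
\frac{dx\wedge dt\wedge d\varepsilon\wedge d\eta}{\prod_{\delta\notin I}p_\delta}
\]
as a rational section of $\omega_{Y\times\mathbb A}\otimes\det E$. The numerator has a pole of order $n_f-e_f$ along $\{p_{\infty,f}=0\}$. The factor $f$ has $n_f-1-e_f$ diagonals outside $I$, and each $p_\delta$ is a section of $\cO(1)$ divided by $p_{\infty,f}$. So the divisor of our rational section is the negative of
\[
\sum_f\{p_{\infty,f}=0\}+\sum_{\delta\notin I}\{p_\delta=0\}.
\]
Let $D$ be the restriction of this effective divisor to $Z$. The Jacobian of \eqref{eq:universal} with respect to $\eta$ is $\pm\det\varphi$. So adjunction sends our section to $\pm\Omega$, and $\dv\Omega=-D$.

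(b) By (F1), every coordinate occurs exactly once in the leading monomial of the denominator of $\Omega$. Hence the leading monomial of $h$ involves only $t$ and $\varepsilon$, which lie in $F$.

(c) The values of regular functions on $Z\setminus D$ form a semigroup. It contains $\Gamma_F$, the values $v(x_{r,a})$ of the coordinates, and $-v(p_\delta)$ for $\delta\notin I$. Let $w\colon\Gamma\to\R$ be a homomorphism which is nonnegative on all of these. It vanishes on $\Gamma_F$, hence on $t$, $\varepsilon$ and the $y_j$. In particular it is a test function. It vanishes on the diagonals outside $I$ because $w(p_\delta)\le0$, and on those in $I$ by (F3). So $w=0$.

By duality of polyhedral cones, the listed elements span $\Gamma\otimes\Q$ as a cone. Thus the semigroup contains a positive multiple of each $-v(x_{r,a})$. It therefore contains $-v(x_{r,a})$ itself, and equals $\Gamma$.
\end{proof}

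\subsection{The toric degeneration}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $e$ and $X_0\subset\mathbb P^J$ be given by Proposition \ref{prop:criterion}. The members of $(Y,E)$ embedded by $|-eK|$ form a constructible subset of the Hilbert scheme over $\Q$. It is the image of the bundle of bases of $H^0(-eK)$ over the variety $V$ of Section \ref{sec:prelims}. By Lemma \ref{lem:form} and Proposition \ref{prop:criterion}, the point $[X_0]$ lies in its closure. Pass to $\C$, choose a curve through $[X_0]$ whose general point lies in this subset, and normalize it. This gives a flat family $\cX\subset\mathbb P^J\times C$ with central fiber $X_0$. After shrinking $C$, all other fibers are members.

The fibers are normal, so $\cX$ is normal, and the locus $\cX^\circ$ where $\cX\to C$ is smooth has complement of codimension at least two. The line bundles $\cO(1)$ and $\omega_{\cX^\circ/C}^{-e}$ agree on the fibers over $C\setminus0$. As all fibers are reduced and irreducible, they differ by a line bundle from $C$. Shrinking $C$ again, we obtain
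\begin{equation}\label{eq:QG}
\cO(1)|_{\cX^\circ}\cong\omega_{\cX^\circ/C}^{-e}.
\end{equation}
So $\cX$ is $\Q$-Gorenstein, and $-eK_{X_0}$ is Cartier and ample.
\end{proof}

\subsection{The superpotential}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Let $\Omega_0$ be the invariant volume form on the dense torus of $X_0$. Under \eqref{eq:QG}, $\Omega_0^{-e}$ is a section of $\cO_{X_0}(1)$ vanishing exactly on the toric boundary. After scaling, it is therefore the restriction of a homogeneous coordinate $\sigma$ of $\mathbb P^J$.

Let $\omega$ be the Fubini--Study form in the class $c_1(\cO(1))$. Away from $\{\sigma=0\}$ we have $\omega=d\theta$, where $\theta$ is a constant multiple of $d^c\log\|\sigma\|$. On $X_0$, the function $\|\sigma\|$ is invariant under the compact torus, and attains its maximum on an orbit $L_0$ in the dense torus. Its differential along $X_0$ vanishes there. So $\theta|_{L_0}=0$, and $L_0$ is Lagrangian.

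Symplectic parallel transport along a short path in $C$ is defined near $L_0$. It yields a Lagrangian torus $L$ in a smooth fiber $X'$, disjoint from $\{\sigma=0\}$. Since $\omega$ vanishes on the trace of the transport, $\theta|_L$ is exact. By the Poincar\'e--Lelong formula,
\[
\omega(\beta)=\beta\cdot\{\sigma=0\}\qquad\text{for all }\beta\in H_2(X',L).
\]
By \eqref{eq:QG}, $\sigma$ is a section of $\omega_{X'}^{-e}$. Its phase along $L$ is homotopic to the phase of $\Omega_0^{-e}$ along $L_0$, which is constant. Hence the Maslov index of $\beta$ is $\frac2e\,\beta\cdot\{\sigma=0\}$, and $L$ is monotone.

The members of $(Y,E)$ form a connected smooth family. By Moser's theorem, $(X',\omega/e)$ is thus symplectomorphic to $X$ with any K\"ahler form in the class $c_1(X)$. This proves (ii). Applying Theorem \ref{thm:tonkonog} to the resulting torus proves (iii), with $W=W_L$.
\end{proof}

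\end{document}
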